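# Short proofs of the structure theorems for action pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carson, Dolinka, East, Gould and Zenab classified the semigroups $US$ arising from action pairs as the quotients of semidirect products by special congruences. They also embedded proper monoids $US$ in semidirect products $W\rtimes(S/\sigma)$. We give short, self-contained proofs of both results. The classification reduces to four multiplications, and the four embedding theorems follow from one identity between partial maps. The embedding no longer requires $U$ and $S$ to be monoids, and its target is finite when $U$ and $S$ are. A seven-element example shows that this form of the embedding theorem has no analogue for bands or right regular bands.

## 1. Introduction

### 1.1 Definitions

The definitions are those of [1], whose sections we cite by their arXiv numbering.

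Let $U$ and $S$ be semigroups, and let $U^1=U\cup\{1\}$ be a monoid with identity $1$, which may or may not lie in $U$. Suppose $S$ acts on the left of $U^1$ by semigroup endomorphisms $u\mapsto{}^su$, and put $s^+={}^s1$. The semidirect product $U\rtimes S$ is $U\times S$ with
$$(u,s)(v,t)=(u\,{}^sv,\;st).$$

Suppose further that $U$ and $S$ are subsemigroups of a monoid $M$ with identity $1$. Consider the following conditions, for all $u,v\in U^1$ and $s,t\in S$.

- **(A1)** $su={}^su\,s$.
- **(A2)** $us=vt$ implies $us^+=vt^+$.
- **(P)** $us=vt$ if and only if $us^+=vt^+$ and $s\mathrel\sigma t$.

Here $\sigma$ is the congruence on $S$ generated by the pairs $(s,t)$ such that $ps=qt$ for some $p,q$ in the subsemigroup generated by $\{x^+:x\in S\}$. We write $\hat s$ for the $\sigma$-class of $s$.

The pair $(U,S)$ is a *weak action pair* if (A1) holds, an *action pair* if (A1) and (A2) hold, and *proper* if (A1) and (P) hold. An action pair is *strong* if $us=vt$ always implies $u=v$.

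For a congruence $\theta$ on $U\rtimes S$ and $u\in U$, write $s\mathrel{\theta_u}t$ if $(u,s)\mathrel\theta(u,t)$. If $1\notin U$, let $\theta_1$ be equality. The congruence is *special* if the following hold for all $u,v,w\in U$ and $s,t,x\in S$.

- **(S1)** $(u,s)\mathrel\theta(us^+,s)$.
- **(S2)** $(s^+,s)\mathrel\theta(t^+,t)$ implies $s=t$.
- **(S3)** $(u,s)\mathrel\theta(v,t)$ implies $us^+=vt^+$.
- **(S4)** $\theta_1$ is equality.
- **(S5)** $s\mathrel{\theta_u}t$ implies $sx\mathrel{\theta_u}tx$.
- **(S6)** $s\mathrel{\theta_u}t$ implies $s\mathrel{\theta_{wu}}t$.
- **(S7)** $s\mathrel{\theta_u}t$ implies $xs\mathrel{\theta_{{}^xu}}xt$.
- **(S8)** $s\mathrel{\theta_u}t$ implies $u\,{}^sw=u\,{}^tw$ and $s\mathrel{\theta_{u\,{}^sw}}t$.

### 1.2 The theorems

The structure theory of [1] has two main results, a classification and an embedding theorem. We prove both, and recover the covering theorem on the way. The presentations in Part II of [1] are not treated here.

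**Theorem A (classification; [1, §4.4]).** *Let $S$ act on $U^1$ by semigroup endomorphisms, and let $\theta$ be a special congruence on $U\rtimes S$. Then some monoid contains an action pair $(U',S')$ with*
$$U'\cong U,\qquad S'\cong S,\qquad U'S'\cong(U\rtimes S)/\theta .$$
*This pair is strong if $s^+=1$ for all $s\in S$. Conversely, for every action pair $(U,S)$ there is a special congruence $\theta$ with $US\cong(U\rtimes S)/\theta$.*

**Theorem B (embedding; [1, §§5.4–5.7] for submonoids $U,S$).** *Let $(U,S)$ be a proper action pair. There are a monoid $W$, an action of $S/\sigma$ on $W$ by monoid endomorphisms, and a semigroup embedding $\xi:U\to W$ such that*
$$\psi:US\to W\rtimes(S/\sigma),\qquad \psi(us)=\bigl(\xi(us^+),\hat s\bigr)$$
*is a well-defined semigroup embedding. If $U$ is commutative, a semilattice, or a left regular band ($x^2=x$, $xyx=xy$), then $W$ can be chosen with the same property. In every case $W$ can be chosen finite if $U$ and $S/\sigma$ are finite.*

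When $S$ is a submonoid, $\psi$ maps $U$ isomorphically onto $\xi(U)\rtimes\{\hat1\}$. Thus Theorem B contains all four embedding theorems of [1].

Embeddings of the displayed form are called *natural* in [1], and they are what its proofs construct. Naturality is an essential part of the general statement. Without it one could simply take $us\mapsto(us,\hat s)\in M\times S/\sigma$.

### 1.3 Previous proofs, and what is new

Theorem B extends O'Carroll's embedding theorem [3] for the proper inverse semigroups studied by McAlister [2]. See [4, 5] for earlier extensions. Related recent work treats weakly Schreier extensions [6], wreath product embeddings of Schreier extensions [7], and left Ehresmann monoids [8], under different hypotheses. The only proofs of Theorems A and B that I know are those in [1].

**Theorem A.** The proof in [1] extends $\theta$ class by class to a larger semidirect product and verifies compatibility by a nested case analysis. We work instead in the monoid of pairs $(u,s)$ with $u=us^+$. There no class needs to be enlarged, and compatibility amounts to four multiplications by generators. This monoid occurs in [1], where it is used for the covering theorem. The new step is to use it for the classification.

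**Theorem B.** There are four constructions in [1]. The first uses a power semigroup and requires the elements $s^+$ to be central. The other three define $W$ by generators and relations, and must then show that $U$ does not collapse in $W$. This is done with invariants of words, called *traces* and *shadows*, which are checked against each defining relation.

We observe that the defining relations of [1, §5.5] are satisfied by explicit partial maps of $U^1$; this is identity (7) below. Injectivity follows by evaluating at $1$, so no presentation or rewriting argument is needed. The same maps handle left regular bands, and their action on subsets handles the commutative and semilattice cases. The argument also removes the monoid hypothesis and gives a finite target for every finite proper pair.

Three ideas are borrowed. Passing from an identity such as (7) to a wreath product is the method of Krasner and Kaloujnine [9]. Using partial maps for this purpose is in the spirit of the derived constructions of Eilenberg and Tilson [10, 11]. The sets $\{{}^rv:r\in t\}$ used in the commutative case come from [1, §5.4].

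No result from the literature is used in the proofs.

## 2. Reduced pairs

Let $S^\varepsilon=S\cup\{\varepsilon\}$ be a monoid whose identity $\varepsilon$ acts as the identity map on $U^1$. We specify $\varepsilon$ in each application. Since the action is by endomorphisms,
$$s^+\,{}^su={}^su={}^su\,s^+,\qquad (st)^+={}^s(t^+). \tag{1}$$
In particular, each $s^+$ is idempotent.

Call $(u,s)\in U^1\rtimes S^\varepsilon$ *reduced* if $us^+=u$. If $(v,t)$ is reduced, then so is $(u,s)(v,t)$, because
$$u\,{}^sv\,(st)^+=u\,{}^s(vt^+)=u\,{}^sv. \tag{2}$$
Hence the reduced pairs form a monoid $N$ with identity $(1,\varepsilon)$. It contains $\underline u=(u,\varepsilon)$ for $u\in U^1$, and $\overline s=(s^+,s)$ for $s\in S$. By (1),
$$\underline u\,\underline v=\underline{uv},\qquad \overline s\,\overline t=\overline{st},\qquad \overline s\,\underline u=\underline{{}^su}\,\overline s,\qquad \underline u\,\overline s=(us^+,s). \tag{3}$$
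The last formula shows that these elements generate $N$.

We need two facts about an action pair. First, (A1) shows that $(u,s)\mapsto us$ is a morphism from $U\rtimes S$ onto $US$. Second, for $u,w\in U^1$ and $s,t\in S$,
$$us=ut\quad\Longrightarrow\quad u\,{}^sw\,s=u\,{}^tw\,t\quad\Longrightarrow\quad u\,{}^sw=u\,{}^tw. \tag{4}$$
For the first implication, multiply on the right by $w$ and use (A1). For the second, use (A2) and (1).

## 3. Proof of Theorem A

**From action pairs to congruences.** Let $(U,S)$ be an action pair, and let $\theta$ be the kernel of $(u,s)\mapsto us$. Then $US\cong(U\rtimes S)/\theta$, and for every $u\in U^1$ the relation $s\mathrel{\theta_u}t$ means $us=ut$. This gives (S4)–(S6). Conditions (S1) and (S2) follow from $s=s^+s$, which is (A1) with $u=1$. Condition (S3) follows from (A2), condition (S7) from ${}^xu\,xs=xus$, and (S8) from (4).

**From congruences to action pairs.** Let $\theta$ be special, and form $N$ with a new element $\varepsilon\notin S$. Define an equivalence relation on $N$ by
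$$(u,s)\equiv(v,t)\quad\Longleftrightarrow\quad u=v\ \text{ and }\ \bigl(s=t\text{ or }s\mathrel{\theta_u}t\bigr).$$

We claim that it is a congruence. Let $(u,s)\equiv(u,t)$ with $s\ne t$. Then $s,t\in S$ and $s\mathrel{\theta_u}t$, and $u\in U$ by (S4). For this pair, (S6) and (S8) also hold with $w=1$, since $us^+=u=ut^+$. Multiplying by the generators $\underline w$ and $\overline x$ gives
$$\begin{aligned}
\underline w\,(u,s)&=(wu,\,s)&&\equiv\ \underline w\,(u,t)&&\text{by (S6)},\\
\overline x\,(u,s)&=({}^xu,\,xs)&&\equiv\ \overline x\,(u,t)&&\text{by (S7)},\\
(u,s)\,\underline w&=(u\,{}^sw,\,s)&&\equiv\ (u,t)\,\underline w&&\text{by (S8)},\\
(u,s)\,\overline x&=(u\,{}^s(x^+),\,sx)&&\equiv\ (u,t)\,\overline x&&\text{by (S8) with $w=x^+$, then (S5)}.
\end{aligned}$$
This proves the claim.

Write $u'$ and $s'$ for the images of $\underline u$ and $\overline s$ in the monoid $N/{\equiv}$. By (3), for $u,v\in U^1$ and $s,t\in S$,
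$$u's'=v't'\quad\Longleftrightarrow\quad us^+=vt^+\ \text{ and }\ s\mathrel{\theta_{us^+}}t. \tag{5}$$
The monoid morphism $u\mapsto u'$ is injective on $U^1$ by the definition of $\equiv$. The morphism $s\mapsto s'$ is also injective: put $u=v=1$ in (5), and apply (S2) if $s^+\in U$ and (S4) otherwise.

Let $U'$ and $S'$ be the images of $U$ and $S$, and transport the action to them. Then (3) gives (A1) and (5) gives (A2). If every $s^+$ equals $1$, then (5) also shows that the pair is strong.

Finally, for $u,v\in U$, conditions (S1) and (S3) show that the right side of (5) is equivalent to $(u,s)\mathrel\theta(v,t)$. So the surjective morphism $U\rtimes S\to U'S'$, $(u,s)\mapsto u's'$, has kernel $\theta$. ∎

The monoid $N$ also gives the covering theorem, by the same construction as in [1, §5.3].

**Corollary (covering).** *Let $(U,S)$ be a weak action pair in $M$. There are a proper pair $(U',S')$ in a monoid $N$ and a morphism $N\to M$ that maps $U'$ and $S'$ isomorphically onto $U$ and $S$, and hence $U'S'$ onto $US$. If $1\in S$, then $S'$ is a submonoid and $U'\subseteq U'S'$. If every $s^+$ lies in $U$, then $S'\subseteq U'S'$.*

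*Proof.* Take $\varepsilon=1\in M$. This is allowed, since if $1\in S$ then (A1) forces it to act as the identity. Take $U'=\underline U$, $S'=\overline S$ and the morphism $(u,s)\mapsto us$, which sends $\underline u$ to $u$ and $\overline s$ to $s$.

By (3), condition (A1) holds, and $\underline u\,\overline s=\underline v\,\overline t$ exactly when $us^+=vt^+$ and $s=t$. So $\sigma$ is equality for the new pair, and (P) holds. The last two assertions follow from $\overline1=(1,1)$ and $\overline s=\underline{s^+}\,\overline s$. ∎

## 4. Proof of Theorem B

Again take $\varepsilon=1\in M$. If $1\notin S$, make $\{1\}$ an additional $\sigma$-class. Let $T$ be the monoid $S^\varepsilon/\sigma$. It contains $S/\sigma$, with equality when $1\in S$. Partial maps are written on the right and composed from left to right.

### 4.1 The partial maps

For $t\in T$ and $v\in U$, define a partial map $\rho_{t,v}$ of the set $U^1$ by
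$$p\,\rho_{t,v}=p\,{}^rv\qquad\text{for any }r\in t\text{ such that }(p,r)\text{ is reduced}. \tag{6}$$
It is undefined at $p$ if there is no such $r$. Two different choices $r_1,r_2$ lie in $S$ and satisfy $pr_1=pr_2$ by (P), so they give the same value by (4).

For $u,v\in U$ and $s\in S^\varepsilon$, we claim that
$$\boxed{\ \rho_{t,\,u\,{}^sv}=\rho_{t,u}\;\rho_{t\hat s,\,v}\quad\text{whenever }(u,s)\text{ is reduced}.\ } \tag{7}$$
Fix $p\in U^1$. If no $r\in t$ makes $(p,r)$ reduced, both sides are undefined at $p$. Otherwise choose such an $r$. By (2), the pair $(p,r)(u,s)=(p\,{}^ru,\,rs)$ is reduced, and $rs\in t\hat s$. So both sides send $p$ to $p\,{}^ru\,{}^{rs}v$.

Taking $r=1$ in (6) gives $p\,\rho_{\hat1,u}=pu$. Evaluating at $p=1$ shows that
$$u\mapsto\rho_{\hat1,u}\quad\text{is injective}. \tag{8}$$

### 4.2 The embedding

Let $K$ be the monoid generated by the maps $\rho_{t,v}$. Let $W=K^T$ with pointwise multiplication. The monoid $T$ acts on $W$ by monoid endomorphisms via $({}^af)(t)=f(ta)$. Define $\xi:U\to W$ by
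$$\xi(u)(t)=\rho_{t,u}.$$
Then (7) says that
$$\xi(u\,{}^sv)=\xi(u)\;{}^{\hat s}\xi(v)\qquad\text{whenever }(u,s)\text{ is reduced}. \tag{9}$$
With $s=1$, this shows that $\xi$ is a morphism. It is injective by (8).

Condition (P) now says precisely that $\psi(us)=(\xi(us^+),\hat s)$ is well defined and injective. Since $us=(us^+)s$, any two elements of $US$ can be written as $us$ and $vx$ with $(u,s),(v,x)\in U\times S$ reduced. Their product is $(u\,{}^sv)(sx)$, so (2) and (9) give
$$\psi(us\cdot vx)=\bigl(\xi(u\,{}^sv),\,\hat s\hat x\bigr)=\bigl(\xi(u),\hat s\bigr)\bigl(\xi(v),\hat x\bigr)=\psi(us)\,\psi(vx).$$

This proves the general case. If $U$ is finite then so is $K$, and if $S/\sigma$ is also finite then so is $W$.

This subsection used only properties (7) and (8) of the maps. We may therefore replace $K$ by any quotient in which (8) still holds.

### 4.3 Left regular bands

Suppose $U$ is a left regular band, so that $U^1$ is one too. We show that $K$ is a left regular band.

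Let $\alpha_i=\rho_{t_i,v_i}$, and suppose $q=p\,\alpha_1\cdots\alpha_k$ is defined. Then $q=pa_1\cdots a_k$, where $a_i={}^{r_i}v_i$ for some $r_i\in t_i$. Left regularity gives $qa_i=q$. Since $a_ir_i^+=a_i$, it follows that $qr_i^+=q$. Hence $q\,\alpha_i$ is defined and equals $qa_i=q$.

Thus, for all $\alpha,\beta\in K$, the map $\alpha$ fixes every point in the image of $\alpha\beta$. That is, $\alpha\beta\alpha=\alpha\beta$. Taking $\beta$ to be the identity gives $\alpha^2=\alpha$. So $K$ and $W=K^T$ are left regular bands.

### 4.4 Commutative semigroups and semilattices

Suppose $U$ is commutative. Let $E$ be the submonoid of idempotents of $U^1$, and let $\mathcal X$ be the set of all $A\subseteq U^1$ with $AE=A$. The image of $A\in\mathcal X$ under $\rho_{t,v}$ is
$$A\rho_{t,v}=A\cdot\{{}^rv:r\in t\}. \tag{10}$$
The inclusion $\subseteq$ is clear. Conversely, if $p\in A$ and $r\in t$, then $pr^+\in A$ and $(pr^+)\rho_{t,v}=p\,{}^rv$.

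By (10) and commutativity, each generator of $K$ maps $\mathcal X$ into itself, and the induced transformations commute. So $K$ acts on $\mathcal X$ through a commutative quotient $\overline K$.

Property (8) survives in $\overline K$. Indeed, $E\in\mathcal X$ and $E\rho_{\hat1,u}=Eu$. If $Eu=Ev$, write $u=ev$ and $v=fu$ with $e,f\in E$. Then $fv=v$, and
$$v=fev=efv=ev=u.$$
We may therefore take $W=\overline K^{\,T}$, which is commutative.

If $U$ is a semilattice, then $K$ is a band by §4.3. Hence $\overline K$ and $W$ are commutative bands, that is, semilattices. This completes the proof of Theorem B. ∎

## 5. Bands and right regular bands

At the end of [1, §5.7] it is asked whether similar embedding theorems hold for bands and for right regular bands ($x^2=x$, $xyx=yx$). For natural embeddings, both answers are negative. We make no claim about embeddings that are not natural.

**Proposition.** *There is a proper pair $(U,S)$ of submonoids, with $U$ a right regular band and $|US|=7$, for which no embedding as in Theorem B has $W$ a band.*

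*Proof.* Let $U=\{1,e,f,0\}$ be the right zero semigroup $\{e,f\}$ with an identity and a zero adjoined. Thus $ef=f$ and $fe=e$. Writing maps on the left, consider three endomorphisms of $U$:

- $r$ sends $1$ to $e$ and everything else to $0$;
- $s$ is constant with value $f$;
- $z$ is constant with value $0$.

They are closed under composition, and with the identity map they form a monoid $S$ acting on $U$.

Let $M$ be the direct product of the monoid of all maps $U\to U$ with the monoid $\{1,\tau\}$, where $\tau^2=\tau$. Identify $u\in U$ with $(x\mapsto ux,\,1)$, and $a\in\{r,s,z\}$ with $(a,\tau)$. Then $U$ and $S$ are submonoids of $M$, and (A1) holds because $S$ consists of endomorphisms.

For $a\in\{r,s,z\}$ we have $0a=z$, and $ua=a$ when $u\neq0$. So $US=U\cup S$ has seven elements. Since $0=z^+$ and $\sigma$ respects second coordinates, the $\sigma$-classes are $\{1\}$ and $\{r,s,z\}$. Each of the seven elements $ua$ is determined by its second coordinate together with the value of its first coordinate at $1$, which is $ua^+$. Hence (P) holds.

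Suppose $\psi$ is an embedding as in Theorem B with $W$ a band. Identify $U$ with $\xi(U)$, and put $x={}^{\hat r}\xi(0)\in W$. Applying $\psi$ to the equations $r0=z$ and $s0=s$ gives $ex=0$ and $fx=f$. Therefore
$$e=fe=fxe=(fxe)(xe)=exe=0e=0,$$
which contradicts the injectivity of $\xi$. ∎

## References

1. S. Carson, I. Dolinka, J. East, V. Gould and R. Zenab, *Product decompositions of semigroups induced by action pairs*, Dissertationes Math. 587 (2023), 1–180; arXiv:2204.13833.
2. D. B. McAlister, *Groups, semilattices and inverse semigroups II*, Trans. Amer. Math. Soc. 196 (1974), 351–370.
3. L. O'Carroll, *Embedding theorems for proper inverse semigroups*, J. Algebra 42 (1976), 26–40.
4. B. Billhardt, *Extensions of semilattices by left type-A semigroups*, Glasgow Math. J. 39 (1997), 7–16.
5. M. J. J. Branco, G. M. S. Gomes and V. Gould, *Extensions and covers for semigroups whose idempotents form a left regular band*, Semigroup Forum 81 (2010), 51–70.
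6. P. F. Faul, *A characterization of weakly Schreier extensions of monoids*, arXiv:1911.02630.
7. L. De Baecke, *A Kaluzhnin–Krasner embedding theorem for Schreier extensions of monoids*, arXiv:2607.11361.
8. G. M. S. Gomes, V. Gould and Y. Wang, *Left Ehresmann monoids with a proper basis*, arXiv:2601.22923.
9. M. Krasner and L. Kaloujnine, *Produit complet des groupes de permutations et problème d'extension de groupes III*, Acta Sci. Math. (Szeged) 14 (1951), 69–82.
10. S. Eilenberg, *Automata, Languages, and Machines*, Vol. B, Academic Press, 1976.
11. B. Tilson, *Categories as algebra: an essential ingredient in the theory of monoids*, J. Pure Appl. Algebra 48 (1987), 83–198.
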